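\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\Mmax}{M^{\mathrm{max}}}
\newcommand{\Meq}{M^{\mathrm{eq}}}
\newcommand{\Mpure}{M^{\mathrm{pure}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Optimal Truthful Mechanisms for Kidney Exchange\\ between Two Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two hospitals run a joint pairwise kidney exchange, and each may withhold some of its patient--donor pairs and match these among themselves. Since the work of Caragiannis, Filos-Ratsikas and Procaccia in 2011, the best approximation ratio has been known to lie between $5/4$ and $3/2$ for mechanisms that are truthful in expectation, and between $3/2$ and $2$ for universally truthful mechanisms.

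We close both gaps: the optimal ratios are $5/4$ and $3/2$. Both are attained by lotteries over the same three matchings. We also give a deterministic truthful mechanism that achieves $4/5$ of the optimum up to an additive loss of two exchanges, and the factor is best possible. Our method is to prescribe the number of matched vertices of each hospital first, and to construct the matchings afterwards.

Our mechanisms are not claimed to run in polynomial time. The variant in which a withheld pair may also be matched with a pair left over by the mechanism remains open. We show that the earlier $3/2$-approximation is not truthful in that variant.
\end{abstract}

\section{Introduction}

We study the following \emph{withholding game}. The vertex set of a graph $G=(V,E)$ is partitioned into $V_1$ and $V_2$, owned by two players. Each player reports a subset of its vertices to a mechanism and matches the rest among themselves. The mechanism selects a matching of the subgraph induced by the reported vertices. A player wants as many of its own vertices covered as possible. The designer wants a large matching, and wants full reporting to be a dominant strategy.

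These two goals conflict \cite{RSU,SU}. In this paper we determine exactly how much of the maximum matching size has to be given up.

\subsection{Motivation: withholding in joint exchange programs}

In a kidney exchange, the vertices are incompatible patient--donor pairs and the edges are the possible two-way exchanges. The players are hospitals or countries that pool their pairs. Hospitals have been observed to carry out easy exchanges on their own and to enroll only the remaining pairs \cite{AR}. The case of two players describes a bilateral agreement. It also carries the known lower bounds for any number of players \cite{AFKP,CFP}.

There are two ways to model withholding. In this paper, withheld vertices are matched with each other, as happens when internal exchanges are arranged independently of the joint match run. Ashlagi et al.~\cite{AFKP} also allow \emph{recourse}: after seeing the outcome, a player may match a withheld vertex with a reported vertex that the mechanism left exposed.

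Our upper bounds are for the game without recourse. The best previous upper bound has the same limitation, as Example~\ref{ex:recourse} shows. The lower bounds hold in both games.

\subsection{Our results}

Let $\nu(G)$ denote the maximum size of a matching in $G$. A mechanism has \emph{ratio} $\rho$ if the expected size of its output is always at least $\nu(G)/\rho$. We prove the following.
\begin{itemize}
\item There is a mechanism with ratio $5/4$ that is truthful in expectation. The best ratio known was $3/2$ \cite{CFP}.
\item There is a universally truthful mechanism with ratio $3/2$. The best ratio known was $2$ \cite{AFKP}.
\item There is a deterministic truthful mechanism whose output has more than $\frac45\nu(G)-2$ edges. Thus the deterministic lower bound of $2$ from \cite{AFKP} is caused only by small pools.
\end{itemize}
The first two ratios match the lower bounds of \cite{CFP}, and the factor $4/5$ in the third result cannot be increased either. In every outcome of the two randomized mechanisms, each player has at least as many vertices covered as it could cover alone, and no two exposed vertices of the same player are adjacent.

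\paragraph{Structure of the paper}
The remainder of this section covers earlier work and notation. Section~\ref{sec:rand} constructs the two randomized mechanisms, and Section~\ref{sec:det} the deterministic one. Section~\ref{sec:lower} recalls the lower bounds and discusses recourse.

\subsection{Related work}

\paragraph{Truthful mechanisms.}
Roth, S\"onmez and \"Unver \cite{RSU,SU} showed on a path with seven vertices that no truthful mechanism always returns a maximum matching. Ashlagi, Fischer, Kash and Procaccia \cite{AFKP} introduced approximation into the problem. They proved that the optimal deterministic ratio for two players is $2$, and gave a universally truthful mechanism with ratio $2$ for any number of players. Their randomized lower bound is $8/7$. (The conference version states $4/3$, which was later corrected.)

Caragiannis, Filos-Ratsikas and Procaccia \cite{CFP} obtained ratio $3/2$ in expectation for two players, by tossing a coin between a larger and a smaller matching. We reuse this idea. They also proved the lower bounds $5/4$ and $3/2$. The gap is recorded in the overview of Carvalho and Lodi \cite{CL}, and we know of no later improvement. Esfandiari and Kortsarz \cite{EK} rounded a lottery to a single matching with nearly the same utilities, which gives an almost truthful deterministic mechanism with ratio $2$. Section~\ref{sec:det} follows this plan but keeps exact truthfulness.

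\paragraph{Stable matchings for hospitals.}
Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus \cite{CKM} studied the core of the cooperative game with the same utilities. They use the fact that stability depends only on how many vertices of each player are covered. This lets them search among coverage vectors and produce a matching at the end. For players with two vertices, they analyze paths that alternate with a fixed pairing $M_0$ of vertices of the same player.

Blom, Smeulders and Spieksma \cite{BSS} call a solution rejection-proof if no player gains by turning down some of the proposed exchanges and rematching internally. The notion of a \emph{content} player used below strengthens their condition.

\paragraph{Our contribution and relation to the literature.}
We carry the two ideas of \cite{CKM} over from stability to truthfulness. Without recourse, truthfulness is also a property of coverage vectors alone. We therefore define the utilities by formulas whose tr thfulness is easy to check. The main work is to show that they can be realized, and we do this with paths that alternate with a maximum internal matching $M_0$. The main new ingredients are the quantities $k_1,k_2$ of Section~\ref{sec:rand} and Lemma~\ref{lem:conflict}, which shows that they are compatible.

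\subsection{Preliminaries}

An instance is a graph $G$ together with the partition $(V_1,V_2)$. Write $G_i=G[V_i]$ and $\nu_i=\nu(G_i)$. Edges inside $V_1$ or inside $V_2$ are \emph{internal}, and the others are \emph{external}. For a matching $M$, let $V(M)$ be the set of covered vertices, and let $n_i(M)$ be the number of its edges inside $V_i$. The \emph{utility} and the \emph{gain} of player $i$ are
\[
u_i(M)=|V(M)\cap V_i| \qquad\text{and}\qquad g_i(M)=u_i(M)-2\nu_i .
\]
The pair $(g_1(M),g_2(M))$ is the \emph{gain vector} of $M$. Every external edge contributes to both utilities, so
\begin{equation}\label{eq:basic}
u_1(M)-u_2(M)=2n_1(M)-2n_2(M),\qquad |M|=\nu_1+\nu_2+\tfrac12\bigl(g_1(M)+g_2(M)\bigr).
\end{equation}
The \emph{surplus} of the instance is $Y=\nu(G)-\nu_1-\nu_2$. A matching is maximum if and only if its two gains sum to $2Y$.

A mechanism assigns a random matching to every instance. Let $U_i(G)$ be the expected utility of player $i$. The mechanism is \emph{truthful in expectation} if
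\begin{equation}\label{eq:truth}
U_i(G)\ \ge\ U_i(G-H)+2\nu(G[H])\qquad\text{for all $G$, all $i$ and all $H\subseteq V_i$.}
\end{equation}
A deterministic mechanism satisfying \eqref{eq:truth} is \emph{truthful}. A \emph{universally truthful} mechanism is a fixed probability distribution over deterministic truthful mechanisms.

For $H\subseteq V_i$, put
\[
\delta=\nu(G_i)-\nu(G_i-H)-\nu(G[H])\ \ge 0 .
\]
Call a function $\varphi$ of the instance \emph{$i$-monotone} if $\varphi(G)\ge\varphi(G-H)-2\delta$ for all $G$ and all $H\subseteq V_i$. Then \eqref{eq:truth} says precisely that the expected gain of each player $i$ is $i$-monotone. The zero function is $i$-monotone. So are minima, maxima and convex combinations of $i$-monotone functions.

We use the following standard facts (see \cite{LP}).
\begin{itemize}
\item If $L$ is a matching of size $\nu(G)-d$, then there are $d$ vertex-disjoint $L$-augmenting paths.
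\item Call a vertex set \emph{coverable} if some matching covers it. The coverable sets are the independent sets of a matroid, whose bases are the vertex sets of the maximum matchings \cite{EF}. Hence, if $A$ and $B$ are coverable and $|A|\le|B|$, then $A$ extends to a coverable set of size $|B|$ by elements of $B\setminus A$.
\item The components of $M\triangle M'$ are alternating paths and cycles. \emph{Switching} $M$ along a component $P$ means replacing $M$ by $M\triangle P$. This affects the covered set only at the two ends of a path. In particular, it preserves $V(M)\cap V(M')$.
\end{itemize}

The next lemma provides maximum matchings with prescribed coverage.

\begin{lemma}\label{lem:cover}
Let $Z$ be coverable, and let $r_i$ be the largest value of $u_i$ on matchings that cover $Z$.
\begin{enumerate}
\item[a)] We have $r_1+r_2\ge 2\nu(G)$. For every integer $j$ with $2\nu(G)-r_2\le j\le r_1$, some maximum matching covers $Z$ and has $u_1=j$.
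\item[b)] If $z_1\le r_1$ and $z_2\le r_2$ are integers with $z_1+z_2\le2\nu(G)$, then some maximum matching covers $Z$ and has $u_1\ge z_1$ and $u_2\ge z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,2$, the matroid property gives a maximum matching $M_i$ that covers $Z$ and has $u_i(M_i)=r_i$. Then $2\nu(G)-r_2=u_1(M_2)\le r_1$. All paths of $M_1\triangle M_2$ have even length. Switch along the components one at a time. Each intermediate matching is maximum and covers $Z$, and each step changes $u_1$ by at most one. This proves a). For b), take $j=\max\{z_1,\,2\nu(G)-r_2\}$.
\end{proof}

\section{The optimal randomized mechanisms}\label{sec:rand}

We first introduce the quantities from which the utilities are built.

\paragraph{Pure and mixed paths.}
A matching \emph{respects} player $i$ if it covers the vertex set of some maximum matching of $G_i$. In that case the player has nonnegative gain, and its exposed vertices are pairwise nonadjacent.

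Let $M_0=N_1\cup N_2$, where $N_i$ is a maximum matching of $G_i$. An $M_0$-augmenting path is \emph{pure for player $i$} if both of its ends are in $V_i$, and \emph{mixed} if it has one end in each class. If $M$ covers $V(M_0)$, then all paths of $M\triangle M_0$ are $M_0$-augmenting. The gain vector of $M$ is then the sum of one term for each path: $(2,0)$ or $(0,2)$ for a pure path, and $(1,1)$ for a mixed path. Switching $M$ along one of these paths removes its term and keeps $V(M_0)$ covered. We call this \emph{omitting} the path.

\paragraph{The quantities $R_1$, $R_2$ and $\gamma$.}
Let $R_i$ be the largest gain of player $i$ in a matching that respects the other player. Put
\[
\gamma=\min\{R_1,R_2,Y\}.
\]

\paragraph{Content players and the quantities $k_1$, $k_2$.}
Let $X_i(M)$ be the set of vertices of $V_i$ that are covered by external edges of $M$. Player 2 is \emph{content} with $M$ if no matching of $G[V_2\cup X_1(M)]$ covers more than $u_2(M)$ vertices of $V_2$. In words, player 2 could not do better even if it were free to use the vertices that player 1 contributes to $M$. Contentment of player 1 is defined symmetrically. Let
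\begin{align*}
k_1&=\max\bigl(\{0\}\cup\{\nu_2-\nu_1+n_1(M)-2n_2(M):\text{player 2 is content with }M\}\bigr),\\
k_2&=\max\bigl(\{0\}\cup\{\nu_1-\nu_2+n_2(M)-2n_1(M):\text{player 1 is content with }M\}\bigr).
\end{align*}
The idea behind $k_1$ is as follows. By \eqref{eq:basic}, the number $\nu_2-\nu_1+n_1(M)-n_2(M)$ is half of $g_1(M)-g_2(M)$, so it measures the pure paths that $M$ gives to player 1. We subtract a further $n_2(M)$. This discount makes the claims of the two players compatible. It is affordable because internal edges that stay intact already count towards the size of the matching.

\begin{theorem}\label{thm:three}
Every instance has matchings $\Mmax$, $\Meq$ and $\Mpure$, each respecting both players, such that $\Mmax$ is a maximum matching and, for $i=1,2$,
\[
g_i(\Meq)=\gamma,\qquad g_i(\Mmax)+g_i(\Meq)=2\min\{R_i,Y\},\qquad g_i(\Mpure)=2k_i .
\]
\end{theorem}

The mechanisms select these three matchings by an arbitrary fixed rule. The choice does not affect the utilities.

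\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[a)] The mechanism that returns $\Mmax$, $\Meq$ and $\Mpure$ with probabilities $\frac25$, $\frac25$ and $\frac15$ is truthful in expectation and has ratio $5/4$.
\item[b)] The mechanism that returns $\Meq$ and $\Mpure$ with probabilities $\frac23$ and $\frac13$ is universally truthful and has ratio $3/2$.
\end{enumerate}
\end{theorem}

\paragraph{An example.}
Let $P_7$ be the path $v_1v_2\dots v_7$ with $V_1=\{v_1,v_4,v_5,v_6\}$ and $V_2=\{v_2,v_3,v_7\}$. This is the instance of \cite{RSU}. Here $\nu_1=\nu_2=Y=1$, $R_1=2$, $R_2=1$, $k_1=1$ and $k_2=0$. We may take
\[
\Mmax=\Meq=\{v_2v_3,\,v_4v_5,\,v_6v_7\},\qquad \Mpure=\{v_1v_2,\,v_3v_4,\,v_5v_6\}.
\]
Mechanism a) gives the players expected utilities $16/5$ and $14/5$.

If player 1 withholds $v_5$ and $v_6$, then $v_1$ and $v_4$ are covered with probability $3/5$, and its total is again $16/5$. If player 2 withholds $v_2$ and $v_3$, then $v_7$ is covered with probability $4/5$, and its total is again $14/5$. Both incentive constraints are tight.

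\subsection{Monotonicity}

We start with a bound on what it costs player 2 to make a matching respect player 1.

\begin{lemma}\label{lem:exchange}
If $M$ is a matching of $G$ and $N$ is a maximum matching of $G_1$, then
\[
R_2\ \ge\ g_2(M)-|V(N)\setminus V(M)| .
\]
\end{lemma}

\begin{proof}
Let $d=|V(N)\setminus V(M)|$. The sets $A=V(N)$ and $B=V(M)\cap(V(N)\cup V_2)$ are coverable, and $|B|-|A|=u_2(M)-d$. Since $B\setminus A\subseteq V_2$, some matching covers $V(N)$ and at least $u_2(M)-d$ vertices of $V_2$. This matching respects player 1.
\end{proof}

\begin{lemma}\label{lem:mono}
For $i=1,2$, the functions $Y$, $R_1$, $R_2$ and $2k_i$ are $i$-monotone.
\end{lemma}

\begin{proof}
By symmetry, let $i=1$. Fix $H\subseteq V_1$ and a maximum matching $S$ of $G[H]$. Primes denote quantities of the instance $G-H$, so $\nu_2'=\nu_2$ and $\nu_1'+|S|=\nu_1-\delta$. Every matching $M$ of $G-H$ extends to the matching $M\cup S$ of $G$, and
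\[
g_1(M\cup S)=g_1'(M)-2\delta,\qquad g_2(M\cup S)=g_2'(M).
\]
Taking $M$ maximum gives $Y\ge Y'-\delta$. If $M$ respects player 2, then so does $M\cup S$, and hence $R_1\ge R_1'-2\delta$.

Next let $M$ attain $R_2'$. It covers $V(N')$ for some maximum matching $N'$ of $G_1-H$. The matching $N'\cup S$ of $G_1$ has $\nu_1-\delta$ edges, and some maximum matching $N$ of $G_1$ covers its vertices. Thus $|V(N)\setminus V(M\cup S)|\le2\delta$, and Lemma~\ref{lem:exchange} gives $R_2\ge R_2'-2\delta$.

Finally, suppose that player 2 is content with $M$ in $G-H$. Adding $S$ changes neither $X_1$ nor $u_2$, so player 2 is content with $M\cup S$ in $G$. Moreover,
\[
\nu_2-\nu_1+n_1(M\cup S)-2n_2(M\cup S)=\nu_2-\nu_1'+n_1(M)-2n_2(M)-\delta .
\]
Together with $k_1\ge0$, this gives $k_1\ge k_1'-\delta$.
\end{proof}

\subsection{Sharing the surplus}

\begin{lemma}\label{lem:eq}
Matchings $\Mmax$ and $\Meq$ as in Theorem~\ref{thm:three} exist.
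\end{lemma}

\begin{proof}
Let $M$ attain $R_1$, and let $N_2$ be a maximum matching of $G_2$ whose vertices are covered by $M$. Choose $N_1$ in the same way from a matching that attains $R_2$, and put $M_0=N_1\cup N_2$.

The coverable set $V(M)\cap(V_1\cup V(N_2))$ has $|V(M_0)|+R_1$ elements, and those outside $V(M_0)$ lie in $V_1$. So $V(M_0)$ can be covered together with $R_1$ further vertices of $V_1$. Hence the largest value of $g_1$ on matchings covering $V(M_0)$ is exactly $R_1$, and the same holds for $g_2$ and $R_2$. By Lemma~\ref{lem:cover}, for every integer $j$ with $2Y-R_2\le j\le R_1$ there is a maximum matching that covers $V(M_0)$ and has gain vector $(j,2Y-j)$.

If $\gamma=Y$, take $j=Y$ and use this matching as both $\Mmax$ and $\Meq$.

Otherwise we may assume that $\gamma=R_2<Y$. Then $R_1\ge 2Y-R_2>Y$. Let $\Mmax$ have gain vector $(2Y-\gamma,\gamma)$. In $\Mmax\triangle M_0$, player 1 has $Y-\gamma$ more pure paths than player 2. Omitting $Y-\gamma$ pure paths of player 1 gives a matching $\Meq$ with gain vector $(\gamma,\gamma)$. The two gain vectors add up to $(2Y,2R_2)$, as required.
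\end{proof}

\subsection{Compatibility of pure paths}

It remains to construct $\Mpure$. The key lemma says that two matchings with content players can be in conflict only through internal edges.

\begin{lemma}[Conflict Lemma]\label{lem:conflict}
If player 2 is content with $M$ and player 1 is content with $M'$, then
\[
g_1(M)+g_2(M')\ \le\ 2Y+n_2(M)+n_1(M') .
\]
\end{lemma}

\begin{proof}
Let $W=(V(M)\cap V_1)\cup(V(M')\cap V_2)$. Call a path of $M\triangle M'$ a \emph{conflict} if one end is in $V_1$ and is covered only by $M$, while the other end is in $V_2$ and is covered only by $M'$. Let $c$ be the number of conflicts.

Extend $M\cap M'$ to a matching by taking, in each component of $M\triangle M'$, either the edges of $M$ or the edges of $M'$. In a component that is not a conflict, one of the two choices covers all its vertices in $W$. In a conflict, we miss one vertex of $W$. Hence $|W|-c\le2\nu(G)$, that is,
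\[
g_1(M)+g_2(M')\le 2Y+c .
\]
The conflicts are disjoint. So it suffices to show that each of them contains an edge of $M$ inside $V_2$ or an edge of $M'$ inside $V_1$.

Suppose that the conflict $x_0y_1x_1\dots y_mx_m$ contains no such edge. Here $x_0\in V_1$, $x_m\in V_2$, $x_{j-1}y_j\in M$ and $y_jx_j\in M'$. For every $j$ we then have
\[
x_{j-1}\in V_2\ \Longrightarrow\ y_j\in V_1\ \Longrightarrow\ x_j\in V_2 .
\]
So there is an index $t\in\{1,\dots,m\}$ with $x_0,\dots,x_{t-1}\in V_1$ and $x_t,\dots,x_m\in V_2$. Furthermore, $y_j\in V_2$ for $j<t$, and $y_j\in V_1$ for $j>t$. There are two cases.

Suppose that $y_t\in V_2$. Then the edges $x_{j-1}y_j$ with $j\ge t$ are external, so the subpath from $x_{t-1}$ to $x_m$ lies in $V_2\cup X_1(M)$. Delete from $M$ its edges inside $V_1$, and switch along this subpath. We obtain a matching of $G[V_2\cup X_1(M)]$ that covers $x_m$ in addition to $V(M)\cap V_2$. This is impossible, since player 2 is content with $M$.

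Suppose that $y_t\in V_1$. Then the edges $y_jx_j$ with $j\le t$ are external, so the subpath from $x_0$ to $x_t$ lies in $V_1\cup X_2(M')$. Delete from $M'$ its edges inside $V_2$, and switch along this subpath. We obtain a matching of $G[V_1\cup X_2(M')]$ that covers $x_0$ in addition to $V(M')\cap V_1$. This is impossible, since player 1 is content with $M'$.
\end{proof}

\begin{lemma}\label{lem:paths}
There are maximum matchings $N_i$ of $G_i$ such that, with respect to $M_0=N_1\cup N_2$, each player $i$ has $k_i$ vertex-disjoint pure paths. Furthermore, $k_1+k_2\le Y$.
\end{lemma}

\begin{proof}
If $k_1=0$, choose $N_2$ arbitrarily. Otherwise let $M$ attain $k_1$, and let $L$ be the set of its edges inside $V_2$. In $G_2$, take $\nu_2-|L|$ disjoint $L$-augmenting paths, and let $N_2$ be the result of augmenting $L$ along them.

All ends of these paths are covered by $M$. Indeed, if some path had an exposed end, then player 2 could drop the external edge at its other end, if there is one, and switch along the path. This would increase $u_2$ without using any new vertex of player 1, although player 2 is content. Thus $V(N_2)\subseteq V(M)$, and so $g_2(M)\ge0$. By \eqref{eq:basic} and the definition of $k_1$,
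\begin{equation}\label{eq:diff}
g_1(M)-g_2(M)=2k_1+2n_2(M).
\end{equation}

Now let $N_1$ be any maximum matching of $G_1$, and switch $M_0$ along a path of $M\triangle M_0$. No vertex of $V_2$ becomes exposed. So $g_1-g_2$ increases only if both ends of the path are newly covered vertices of $V_1$. In that case the path is pure for player 1, and the increase is $2$. By \eqref{eq:diff}, there are at least $k_1$ such paths.

This argument works for every $N_1$. We may therefore choose $N_1$ by the symmetric rule, using a matching $M'$ that attains $k_2$ if $k_2>0$. This proves the first claim.

If $k_1=0$ or $k_2=0$, then $k_1+k_2\le Y$ follows from the first claim. Otherwise, \eqref{eq:diff} and $g_2(M)\ge0$ give $2k_1\le g_1(M)-2n_2(M)$. In the same way, $2k_2\le g_2(M')-2n_1(M')$. Adding these and applying Lemma~\ref{lem:conflict}, we get $2k_1+2k_2\le2Y$.
\end{proof}

Truthfulness needs the gains to be exactly $2k_1$ and $2k_2$. A player who sometimes received more might try to bring about those cases.

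\begin{lemma}\label{lem:pure}
Some matching respects both players and has gain vector $(2k_1,2k_2)$.
\end{lemma}

\begin{proof}
Take $M_0$ from Lemma~\ref{lem:paths}, and let $\mathcal C$ be the family of matchings that cover $V(M_0)$. All of them respect both players. Augmenting $M_0$ along pure paths gives $B_1,B_2\in\mathcal C$ with gain vectors $(2k_1,0)$ and $(0,2k_2)$. Since $k_1+k_2\le Y$, Lemma~\ref{lem:cover}\,b) gives a member of $\mathcal C$ with $g_1\ge2k_1$ and $g_2\ge2k_2$.

Let $Q$ be such a member with as few edges as possible, and put $s_i=g_i(Q)-2k_i\ge 0$. By \eqref{eq:basic}, $s_1$ and $s_2$ have the same parity. We show that both are zero.

Suppose that both are positive. If $Q\triangle M_0$ has a mixed path, we omit it. Otherwise both gains are even, so $s_1,s_2\ge2$, and we omit any path. Either way we contradict the minimality of $Q$.

By symmetry, it remains to exclude the case $s_2=0$, $s_1\ge2$. Switching $Q$ along any set of paths of $Q\triangle B_2$ gives a member of $\mathcal C$. Each path changes the gain vector by one of
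\[
(0,0),\quad(\pm2,0),\quad(0,\pm2),\quad(\pm1,\pm1).
\]
The changes $(\xi,\eta)$ of all paths sum to $(-d,0)$, where $d=g_1(Q)\ge2$. We claim that some of them sum to $(-2,0)$.

This is clear if $(-2,0)$ occurs, or if both $(-1,1)$ and $(-1,-1)$ occur. So assume that neither $(-2,0)$ nor $(-1,-1)$ occurs. The case in which $(-1,1)$ is missing follows by changing the sign of $\eta$. The values of $\xi$ sum to at most $-2$, so $(-1,1)$ occurs at least twice. The values of $\xi+\eta$ have a negative sum, so $(0,-2)$ occurs. These three changes sum to $(-2,0)$, which proves the claim.

Switching along the corresponding paths again contradicts the minimality of $Q$.
\end{proof}

Lemmas~\ref{lem:eq} and~\ref{lem:pure} together prove Theorem~\ref{thm:three}.

\subsection{The approximation guarantee}

The matching $\Meq$ has $Y-\gamma$ fewer edges than a maximum matching. The next lemma shows that $\Mpure$ is large whenever this loss is large.

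\begin{lemma}\label{lem:size}
We have $2|\Meq|+|\Mpure|\ge2\nu(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $|\Meq|=\nu(G)-(Y-\gamma)$ and $|\Mpure|=\nu_1+\nu_2+k_1+k_2$. So we must show that $|\Mpure|\ge2(Y-\gamma)$. This is trivial if $\gamma=Y$, and by symmetry we may assume that $\gamma=R_2$.

Let $M$ be a maximum matching that covers as many vertices of $V_2$ as any matching of $G$ does. Write $n_i=n_i(M)$. Player 2 is content with $M$, so
\begin{equation}\label{eq:k1}
k_1\ge\nu_2-\nu_1+n_1-2n_2 .
\end{equation}
Augment the edges of $M$ inside $V_1$ along $\nu_1-n_1$ disjoint paths of $G_1$, obtaining a maximum matching $N$ of $G_1$. Since $M$ has no augmenting path, each of these paths has an end covered by $M$. Hence $|V(N)\setminus V(M)|\le\nu_1-n_1$, and Lemma~\ref{lem:exchange} gives
\[
R_2\ge u_2(M)-2\nu_2-\nu_1+n_1 .
\]
On the other hand, $|M|=u_2(M)+n_1-n_2$, so $Y=u_2(M)+n_1-n_2-\nu_1-\nu_2$. It follows that $Y-R_2\le\nu_2-n_2$. By \eqref{eq:k1},
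\[
|\Mpure|\ \ge\ \nu_1+\nu_2+k_1\ \ge\ 2(\nu_2-n_2)\ \ge\ 2(Y-\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In mechanism a), the expected gain of player $i$ is
\[
\tfrac45\min\{R_i,Y\}+\tfrac15\cdot2k_i .
\]
This function is $i$-monotone by Lemma~\ref{lem:mono}, so the mechanism is truthful in expectation. By Lemma~\ref{lem:size}, its expected size is
\[
\tfrac25\nu(G)+\tfrac15\bigl(2|\Meq|+|\Mpure|\bigr)\ \ge\ \tfrac45\nu(G).
\]

The deterministic mechanisms that return $\Meq$ and $\Mpure$ give player $i$ the gains $\gamma$ and $2k_i$. Both functions are $i$-monotone, so both mechanisms are truthful, and mechanism b) is universally truthful. Its expected size is $\frac13\bigl(2|\Meq|+|\Mpure|\bigr)\ge\frac23\nu(G)$.
\end{proof}

\section{Deterministic mechanisms for large pools}\label{sec:det}

A withholding player covers an even number of vertices privately. For this reason, expected utilities can be rounded down to even integers without harming truthfulness. We show that the rounded vector is realized by a single matching. Unlike the matchings of Section~\ref{sec:rand}, this one may leave two adjacent vertices of the same player exposed.

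\begin{theorem}\label{thm:det}
There is a deterministic truthful mechanism whose output has more than $\frac45\nu(G)-2$ edges.
\end{theorem}

\begin{proof}
Let $U_i$ be the expected utilities of the mechanism in Theorem~\ref{thm:main}\,a), and put $z_i=2\lfloor U_i/2\rfloor$. Since $2\nu(G[H])$ is even, the functions $z_i$ satisfy \eqref{eq:truth}. A matching with utilities $(z_1,z_2)$ has more than $\frac12(U_1+U_2)-2\ge\frac45\nu(G)-2$ edges. So it suffices to show that such a matching exists.

By \eqref{eq:basic}, every matching has $u_2-u_1\le2\nu_2$. This inequality survives averaging and rounding, so $z_2-z_1\le2\nu_2$. Similarly, $z_1-z_2\le2\nu_1$.

By Lemma~\ref{lem:cover}\,b) with $Z=\emptyset$, some matching has $u_1\ge z_1$ and $u_2\ge z_2$. Let $Q$ be a smallest one, and put $s_i=u_i(Q)-z_i$. The numbers $s_1$ and $s_2$ have the same parity.

Suppose that both are positive. If $Q$ has an external edge, we can delete it. Otherwise $s_1$ and $s_2$ are even, and we can delete any edge. Both contradict minimality.

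By symmetry, it remains to exclude $s_2=0$, $s_1\ge2$. In this case $Q$ has no edge inside $V_1$, since such an edge could be deleted. So $Q$ has $u_1(Q)\ge2$ external edges, and
\[
2n_2(Q)=u_2(Q)-u_1(Q)=z_2-z_1-s_1<2\nu_2 .
\]
Hence the edges of $Q$ inside $V_2$ have an augmenting path $P$ in $G_2$. Delete two external edges of $Q$, including all those that meet the ends of $P$, and then augment along $P$. This lowers $u_1$ by two and leaves $u_2$ unchanged, which again contradicts minimality.
\end{proof}

\section{Lower bounds and recourse}\label{sec:lower}

Parts a) and b) of the next theorem are due to Caragiannis et al.~\cite{CFP}, and part c) is a routine extension. We include the short proof for completeness.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[a)] Every mechanism that is truthful in expectation has ratio at least $5/4$.
\item[b)] Every universally truthful mechanism has ratio at least $3/2$.
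\item[c)] If a mechanism is truthful in expectation and its expected size is always at least $\nu(G)/\rho-C$ for a constant $C$, then $\rho\ge5/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ consist of $m$ disjoint copies of $P_7$. Define three subinstances by deleting vertices from every copy:
\[
G_a=G-\{v_5,v_6\},\qquad G_b=G-\{v_2,v_3\},\qquad G_c=G_b-\{v_4,v_5\}.
\]
Let $a$ and $c$ be the expected sizes of the output on $G_a$ and $G_c$. Note that $\nu(G_a)=2m$ and $\nu(G_c)=m$.

In $G_a$, player 2 has only $2m$ vertices that are not isolated. So $U_1(G_a)\ge2a-2m$, and \eqref{eq:truth} gives $U_1(G)\ge2a$.

All edges of $G_c$ are external, so $U_1(G_c)=c$ and $U_1(G_b)\ge c+2m$. By \eqref{eq:basic}, every matching of $G_b$ has $u_1-u_2\le2m$. Hence $U_2(G_b)\ge c$, and $U_2(G)\ge c+2m$.

Since $U_1(G)+U_2(G)\le6m$, we conclude that
\[
2a+c\le4m .
\]
Substituting $a\ge2m/\rho-C$ and $c\ge m/\rho-C$ and letting $m$ grow proves c), and therefore a).

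For b), take $m=1$. For a deterministic truthful mechanism, $a\le2$ and $c\le1$ are integers, so $2a+c\le4$ implies $a+c\le2$. This inequality is preserved by taking expectations. Thus $3/\rho\le2$.
\end{proof}

Recourse only helps a withholding player, so these lower bounds remain valid when it is allowed. Upper bounds need not carry over, and the following example shows that the bound $3/2$ of \cite{CFP} does not.

\begin{example}\label{ex:recourse}
The mechanism \textsc{Weight-and-Match} of \cite{CFP} gives weight $1$ to internal edges and weight $1/2$ to external edges. Among the matchings of maximum weight, it returns a largest or a smallest one, each with probability $1/2$.

Consider the path $x_1a_1a_2b_1b_2b_3b_4a_3a_4x_2$, where player 1 owns $a_1,\dots,a_4$ and player 2 owns the other vertices. The unique matching of maximum weight is $\{a_1a_2,b_1b_2,b_3b_4,a_3a_4\}$, so player 2 has utility $4$.

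Let player 2 withhold $b_2$ and $b_3$. With probability $1/2$, the mechanism covers $x_1,b_1,b_4,x_2$, and the player adds $b_2b_3$ to reach utility $6$. Otherwise the mechanism returns $\{a_1a_2,a_3a_4\}$. With recourse, the player then adds $b_1b_2$ and $b_3b_4$ to reach utility $4$. Its expected utility rises from $4$ to $5$.
\end{example}

\section{Conclusions}

We determined the optimal approximation ratios of the two-player withholding game: $5/4$ for truthfulness in expectation, $3/2$ for universal truthfulness, and $5/4$ for deterministic mechanisms when a constant additive loss is allowed.

Three questions remain open. The first is whether $5/4$ can be attained with recourse. Our proofs do not cover that game, since the value of a deviation then depends on which vertices are covered and not only on how many. The second is whether the optimal ratios can be attained in polynomial time. Our mechanisms can be evaluated by exhaustive search, but we know no efficient algorithm for $k_1$ and $k_2$. The third is to find the optimal ratios for three or more players, where the Conflict Lemma does not directly apply.

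\end{document}
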